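\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\At}{\widetilde{\mathcal A}}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title[Exact Orders for the Vanishing Discount]
{Exact Orders of Convergence for the Vanishing Discount Problem with Uniformly Hyperbolic Aubry Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $C^2$ Tonelli Hamiltonian on a closed connected manifold, let $u_0$ be the limit of the solutions of $\lambda u_\lambda+H(x,Du_\lambda)=c(H)$ as $\lambda\to0^+$. We prove
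\[
 -C\lambda\le u_\lambda-u_0\le C\lambda|\log\lambda|
\]
whenever the Aubry set is uniformly hyperbolic and locally maximal. This was previously known for finite unions of hyperbolic equilibria and periodic orbits. We also find the exact order of the error for every Hamiltonian in this class. Unless $u_\lambda\equiv0$, the order is $\lambda$ if $u_0$ has mean zero for all Mather measures, and $\lambda|\log\lambda|$ otherwise. The lower bounds need no hyperbolicity, and the logarithmic one has an optimal constant, expressed through Lyapunov exponents. Finally, local maximality cannot be removed. Every chain transitive hyperbolic set of a vector field which is not locally maximal is the projection of a hyperbolic Aubry set for which the convergence is arbitrarily slow.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold and let $H\in C^2(T^*M)$ be a Tonelli Hamiltonian with critical value $c=c(H)$. Since \cite{LPV}, the discounted equation
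\begin{equation*}\tag{E$_\lambda$}\label{el}
 \lambda u_\lambda+H(x,Du_\lambda)=c\qquad\text{in }M
\end{equation*}
has been a standard way to approximate the critical equation
\begin{equation*}\tag{E$_0$}\label{e0}
 H(x,Du)=c\qquad\text{in }M.
\end{equation*}
After the partial results of \cite{Gomes,ISM}, it was shown in \cite{DFIZ}, and by another method in \cite{MT}, that $u_\lambda$ converges uniformly to a distinguished solution $u_0$ of \eqref{e0}.

Much less is known about the speed of this convergence. Mitake and Soga \cite{MS} obtained error estimates in certain dynamical situations. The work closest to ours is that of Ni \cite{Ni}. It assumes that the Aubry set consists of finitely many hyperbolic equilibria and hyperbolic periodic orbits, and proves $-C\lambda\le u_\lambda-u_0\le C\lambda|\log\lambda|$. It also proves an $O(\lambda)$ bound when $u_0$ has mean zero on each of these orbits, and shows by one-dimensional examples that each of the two rates occurs. General hyperbolic Aubry sets are left aside there. For mechanical Hamiltonians with nondegenerate wells, a short proof of the linear bound appears in \cite{MNT}. The rate of the Lax--Oleinik semigroup for finitely many hyperbolic orbits is determined in \cite{CZ}.

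\smallskip

This paper answers three questions raised by \cite{Ni}. Does the estimate hold for general hyperbolic Aubry sets? Is the zero-mean condition necessary for the linear rate? Can orders other than $\lambda$ and $\lambda|\log\lambda|$ occur?

We denote by $\pi:T^*M\to M$ the projection, by $X_H$ and $\phi_t$ the Hamiltonian vector field and flow, and by $\At\subset T^*M$ and $\A=\pi(\At)$ the lifted and projected Aubry sets. A \emph{hyperbolic set} of a $C^1$ flow is a compact invariant set without equilibria over which the tangent bundle has a continuous invariant splitting into $E^s$, the flow direction and $E^u$, where $E^s$ is uniformly exponentially contracted in forward time and $E^u$ in backward time. An invariant set is \emph{locally maximal} if it contains every complete orbit that stays in some fixed neighborhood of it. Our hypothesis is the following.

\begin{itemize}
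\item[(H)] $\At=\mathcal E\sqcup\Lambda$, where $\mathcal E$ is a finite set of hyperbolic equilibria and $\Lambda$ is a locally maximal hyperbolic set of the flow restricted to $H^{-1}(c)$. Either set may be empty.
\end{itemize}

A hyperbolic periodic orbit is locally maximal, so (H) contains the setting of \cite{Ni}. It also allows horseshoes and Anosov flows, which carry infinitely many ergodic Mather measures. We regard Mather measures as measures on $\At$ and put
\[
 m(\mu):=\int u_0\circ\pi\,\dd\mu .
\]
By \cite{DFIZ}, $m(\mu)\le0$. We write $a_\lambda\asymp b_\lambda$ if $a_\lambda/b_\lambda$ stays between two positive constants for all small $\lambda$.

\begin{theorem}\label{thm:main}
Under {\rm(H)} there is $C>0$ such that, for all small $\lambda>0$,
\begin{equation}\label{eq:main}
 -C\lambda\le u_\lambda-u_0\le C\lambda|\log\lambda|\qquad\text{on }M.
\end{equation}
Moreover, exactly one of the following holds.
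\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $H(\cdot,0)\equiv c$, and $u_\lambda\equiv u_0\equiv0$.
\item $H(\cdot,0)\not\equiv c$, $m(\mu)=0$ for every Mather measure $\mu$, and
\[
 \|u_\lambda-u_0\|_\infty\asymp\lambda .
\]
\item $m(\mu)<0$ for some Mather measure $\mu$, and
\[
 \|u_\lambda-u_0\|_\infty\asymp\lambda|\log\lambda| .
\]
\end{enumerate}
\end{theorem}

Thus the sufficient condition of \cite{Ni} for the linear rate is also necessary, and no intermediate order exists. The lower bounds in (ii) and (iii) hold for all Tonelli Hamiltonians. To state them, let $\osc f:=\max f-\min f$, and for an ergodic Mather measure $\mu$ let
\[
 \chi(\mu):=\lim_{t\to\infty}\frac1t\int\log^+\|D\phi_{-t}\|\,\dd\mu\in[0,\infty).
\]
Since the flow is symplectic, this is the largest Lyapunov exponent of $\mu$.

\begin{theorem}\label{thm:lower}
Let $H\in C^2(T^*M)$ be any Tonelli Hamiltonian.
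\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $H(\cdot,0)\not\equiv c$, then $\liminf_{\lambda\to0^+}\lambda^{-1}\osc(u_\lambda-u_0)>0$.
\item If $\mu$ is an ergodic Mather measure with $m(\mu)<0$, then
\begin{equation}\label{eq:constant}
 \liminf_{\lambda\to0^+}\frac{\osc(u_\lambda-u_0)}{\lambda|\log\lambda|}
 \ge\frac{|m(\mu)|}{2\chi(\mu)},
\end{equation}
the right-hand side being $+\infty$ when $\chi(\mu)=0$.
\end{enumerate}
\end{theorem}

The constant in \eqref{eq:constant} is optimal. Proposition~\ref{prop:anosov} gives a family of Hamiltonians satisfying (H) for which the quotient converges and equality holds for a suitable $\mu$.

One would like to have \eqref{eq:main} for every hyperbolic Aubry set. This is false, and for hyperbolic sets of vector fields on $M$ the obstruction is exactly the failure of local maximality. Let $Y$ be a smooth vector field on $M$ and let $K$ be a hyperbolic set of $Y$. We say that a smooth Tonelli Hamiltonian \emph{realizes} $K$ if $\A=K$, the flow on $\At$ projects to the flow of $Y$, and $\At$ is a hyperbolic set in $H^{-1}(c)$.

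\begin{theorem}\label{thm:slow}
Let $K$ be a chain transitive hyperbolic set of $Y$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $K$ is locally maximal, then every Hamiltonian realizing $K$ satisfies {\rm(H)}, and hence \eqref{eq:main}.
\item If $K$ is not locally maximal, then for every function $\omega$ with $\omega(\lambda)\to0$ as $\lambda\to0^+$ there is a Hamiltonian realizing $K$ such that $m(\mu)=0$ for all Mather measures and
\[
 \max_M\,(u_0-u_\lambda)\ge\omega(\lambda)\qquad\text{for all small }\lambda>0.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:homoclinic}
If $\dim M\ge3$, arbitrarily slow convergence occurs for smooth Tonelli Hamiltonians on $M$ whose Aubry set is a hyperbolic set consisting of one periodic orbit and one orbit homoclinic to it.
\end{corollary}

Without the homoclinic orbit the error would be $O(\lambda)$. An earlier example of arbitrarily slow convergence, due to Tran and presented in \cite{Ni}, relies on an infinitely degenerate equilibrium. Our examples violate the left inequality in \eqref{eq:main}. We do not decide whether the right inequality alone requires local maximality, nor whether the normalized errors in Theorem~\ref{thm:main} have limits in general.

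\smallskip

The proof of Theorem~\ref{thm:main} has three steps.

\smallskip
\noindent{\it Step 1.} As in \cite{Ni}, the error is bounded by integrals of $u_0$ along calibrated curves, and a strict subsolution limits the number of excursions of these curves away from $\At$. The primitive of $u_0-m(\mu)$ along a single closed orbit, used in \cite{Ni}, is no longer available. We use instead a shadowing estimate with exponential weights. It leads to Proposition~\ref{prop:integral}, which is a version, for calibrated curves, of the positive Liv\v sic criterion of Su and Thieullen \cite{ST}. Summable shadowing estimates and decompositions into loops were used in ergodic optimization in \cite{Bousch,STY}. We prove the forms that we need.

\smallskip
\noindent{\it Step 2.} For the upper bound we shorten long minimizers, following the cutting idea of \cite{Ni}. On a general hyperbolic set, the two cut points need not be joined by a short orbit. We therefore erase loops from the minimizer and shadow what remains.

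\smallskip
\noindent{\it Step 3.} Suppose that the error has size $\varepsilon$. At a point of $\A$, the discounted momentum is then $O(\sqrt\varepsilon)$-close to the critical one. The discounted minimizer must therefore follow the Aubry orbit for a time of about $|\log\varepsilon|/(2\chi(\mu))$, and it loses $\lambda|m(\mu)|$ per unit time. This gives \eqref{eq:constant}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects what we use from weak KAM theory, and Section~\ref{sec:local} contains the hyperbolic estimates. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:slow} in Section~\ref{sec:slow}. Section~\ref{sec:anosov} shows that \eqref{eq:constant} is sharp.

\section{Preliminary estimates}\label{sec:prelim}

Nothing in this section uses (H). We fix complete smooth Riemannian metrics on $M$ and $T^*M$ and write $d$ for both distances. The letter $L$ denotes the Lagrangian of $H$, and
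\[
 v_\lambda:=u_\lambda-u_0 .
\]
Constants $C$ may change from line to line, and never depend on $\lambda$.

\subsection{Variational inequalities}
The following facts are standard; see \cite{Fathi,DFIZ,MS}. The functions $u_\lambda$, $0\le\lambda\le1$, are uniformly bounded and equi-Lipschitz. Every absolutely continuous curve $\gamma:[a,b]\to M$ satisfies
\begin{equation}\label{eq:dom}
 u_\lambda(\gamma(b))-u_\lambda(\gamma(a))
 \le\int_a^b\bigl(L(\gamma,\dot\gamma)+c-\lambda u_\lambda(\gamma)\bigr)\,\dd s .
\end{equation}
Each $x\in M$ is the endpoint of a $u_\lambda$-calibrated curve $\gamma_\lambda:(-\infty,0]\to M$, that is, a curve giving equality in \eqref{eq:dom} on every interval. Its lift $Z_\lambda=(\gamma_\lambda,L_v(\gamma_\lambda,\dot\gamma_\lambda))$ satisfies
\begin{equation}\label{eq:ode}
 \dot Z_\lambda=X_H(Z_\lambda)-(0,\lambda p),\qquad
 H(Z_\lambda)-c=-\lambda u_\lambda(\gamma_\lambda),
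\end{equation}
where $p$ is the momentum component of $Z_\lambda$. These lifts, and the lifts of all action minimizers of duration at least $1$, lie in one compact set $\mathcal K$. By Gronwall's inequality, for each fixed $S>0$,
\begin{equation}\label{eq:gronwall}
 d\bigl(Z_\lambda(t+s),\phi_sZ_\lambda(t)\bigr)\le C_S\lambda
 \qquad\text{for }|s|\le S\text{ and }t,\,t+s\le0 .
\end{equation}

The set $\At$ is compact, invariant and contained in $H^{-1}(c)$. Every subsolution of \eqref{e0} is differentiable on $\A$, has $\At$ as the graph of its differential over $\A$, and is calibrated by the orbits of $\At$. The Mather measures are exactly the invariant probability measures on $\At$. Let $h_t(y,x)$ be the least value of $\int_0^t(L+c)\,\dd s$ among curves from $y$ to $x$, and let $h=\liminf_{t\to\infty}h_t$ be the Peierls barrier. The functions $h_t$, $t\ge1$, are equi-Lipschitz, we have $h(x,x)\ge0$, and $\A=\{x:h(x,x)=0\}$.

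By \cite[Proposition~1.3]{DFIZ}, $u_0$ is the largest subsolution of \eqref{e0} whose mean is nonpositive for all Mather measures, and
\begin{equation}\label{eq:DFIZ}
 u_0(x)=\min_{\mu\text{ Mather}}\int h(\pi z,x)\,\dd\mu(z).
\end{equation}

Define the \emph{defect} of $\gamma:[a,b]\to M$ by
\[
 \D(\gamma):=\int_a^b\bigl(L(\gamma,\dot\gamma)+c\bigr)\,\dd s-u_0(\gamma(b))+u_0(\gamma(a)).
\]
It is nonnegative and additive under concatenation. It vanishes on $u_0$-calibrated curves, in particular on projected orbits of $\At$. Inequality \eqref{eq:dom} becomes
\begin{equation}\label{eq:basic}
 v_\lambda(\gamma(b))-v_\lambda(\gamma(a))\le\D(\gamma)-\lambda\int_a^bu_\lambda(\gamma)\,\dd s,
\end{equation}
with equality along $\gamma_\lambda$. Hence $\frac{\dd}{\dd s}(e^{\lambda s}v_\lambda)+\lambda e^{\lambda s}u_0$ is almost everywhere nonnegative along $\gamma_\lambda$ and nonpositive along $\gamma_0$. This gives the bounds of \cite[Section~2.1]{Ni}: if $\gamma_\lambda(0)=\gamma_0(0)=x$, then
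\begin{equation}\label{eq:two}
 -\lambda\int_{-\infty}^0e^{\lambda s}u_0(\gamma_\lambda(s))\,\dd s
 \le v_\lambda(x)\le
 -\lambda\int_{-\infty}^0e^{\lambda s}u_0(\gamma_0(s))\,\dd s .
\end{equation}
Applying \eqref{eq:basic} to the orbits of $\At$ on $[0,1]$ and averaging, we also get
\begin{equation}\label{eq:mean}
 \int u_\lambda\circ\pi\,\dd\mu\le0\qquad\text{for every Mather measure }\mu .
\end{equation}

\subsection{A strict critical subsolution}
By \cite{FS}, there is a subsolution $w\in C^1(M)$ of \eqref{e0} with $H(x,Dw)<c$ outside $\A$. Following \cite{Ni}, put
\[
 q(x,p):=L(x,H_p(x,p))+c-\langle Dw(x),H_p(x,p)\rangle .
\]
By Fenchel's inequality, $q\ge c-H(x,Dw(x))\ge0$, and the first inequality is an equality only for $p=Dw(x)$. So $q$ is continuous, nonnegative, and vanishes exactly on $\At$. If $Z$ is the lift of $\gamma:[a,b]\to M$, then
\[
 \int_a^bq(Z)\,\dd s=\int_a^b\bigl(L(\gamma,\dot\gamma)+c\bigr)\,\dd s-w(\gamma(b))+w(\gamma(a)).
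\]
Consequently,
\begin{equation}\label{eq:q}
 \int_a^bq(Z)\,\dd s\le\D(\gamma)+C,
 \qquad
 \int_{-t}^0q(Z_\lambda)\,\dd s\le C(1+\lambda t),
\end{equation}
where the second bound holds for $0\le\lambda\le1$ and uses equality in \eqref{eq:dom}.

\begin{lemma}\label{lem:count}
Fix $T,\rho>0$. Let $Z:[a,b]\to\mathcal K$ solve the differential equation in \eqref{eq:ode} for some $\lambda\in[0,1]$. The number of integers $k\ge0$ with $a+kT\le b$ and $d(Z(a+kT),\At)>\rho$ is at most $1+C\int_a^bq(Z)\,\dd s$, where $C$ depends only on $H$, $T$ and $\rho$.
\end{lemma}

\begin{proof}
The speed of $Z$ is uniformly bounded. So after each such time, except possibly the last, $Z$ stays at distance at least $\rho/2$ from $\At$ for a fixed time $\theta\in(0,T]$. These time intervals do not overlap, and on them $q(Z)$ has a uniform positive lower bound.
\end{proof}

\section{Local estimates near a hyperbolic Aubry set}\label{sec:local}

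In this section we assume (H).

\subsection{Shadowing with weights}
The next lemma refines the classical shadowing lemma by recording where the errors occur. It also allows the points to leave the critical energy level. We fix $T\ge1$ so large that $\|D\phi_T|_{E^s}\|$ and $\|D\phi_{-T}|_{E^u}\|$ are at most $1/20$ on $\At$.

\begin{lemma}\label{lem:shadow}
There are $\rho\in(0,1)$ and $C>0$ with the following property. Let $y_0,\dots,y_n\in T^*M$ satisfy $d(y_k,\At)\le\rho$ for $0\le k\le n$ and $d(\phi_Ty_{k-1},y_k)\le\rho$ for $1\le k\le n$. Put
\[
 \varepsilon_k:=|H(y_k)-c|+d(\phi_Ty_{k-1},y_k),\qquad
 \beta_k:=2^{-k}+2^{k-n}+\sum_{j=0}^n2^{-|k-j|}\varepsilon_j,
\]
where the distance term is omitted in $\varepsilon_0$. Then there are $z\in\At$ and times $\tau_0,\dots,\tau_n$ with $T/2\le\tau_{k+1}-\tau_k\le2T$ such that
\begin{equation}\label{eq:shadow}
 d(y_k,\phi_{\tau_k}z)\le C\beta_k\quad(k\le n),\qquad
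 |\tau_{k+1}-\tau_k-T|\le C\beta_k\quad(k<n).
\end{equation}
\end{lemma}

\begin{proof}
For small $\rho$, the whole sequence lies near $\Lambda$ or near one point of $\mathcal E$. We begin with the first case.

\smallskip
\noindent{\it Charts.} Since $X_H\ne0$ on $\Lambda$, the level $\Sigma=H^{-1}(c)$ is a $C^2$ hypersurface near $\Lambda$. Moving along a smooth transverse vector field defines a $C^1$ retraction $\Pi$ of a neighborhood of $\Lambda$ into $\Sigma$, with $d(\Pi y,y)\le C|H(y)-c|$. For $b\in\Lambda$, give $N_b=E^s_b\oplus E^u_b$ the norm $|\xi|=\max\{|\xi^s|,|\xi^u|\}$, and put
\[
 \Psi_b(t,\xi):=\phi_t\bigl(\Pi(\exp_b\xi)\bigr),\qquad(t,\xi)\in\R\times N_b .
\]
The differential of $\Psi_b$ at the origin is $(t,\xi)\mapsto tX_H(b)+\xi$. Hence the $\Psi_b$ are uniformly bi-Lipschitz $C^1$ charts of $\Sigma$ on balls of a fixed radius, and they depend continuously on $b$ in the $C^1$ topology. If $b'\in\Lambda$ is close to $\phi_Tb$, then for small $(t,\xi)$
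\begin{equation}\label{eq:poincare}
 \phi_T\Psi_b(t,\xi)=\Psi_{b'}\bigl(t+\sigma(\xi),F(\xi)\bigr).
\end{equation}
Here $\sigma$ and $F$ are $C^1$ and uniformly Lipschitz, and $|\sigma(0)|+|F(0)|\le Cd(\phi_Tb,b')$. When $b'=\phi_Tb$, we have $DF(0)=D\phi_T|_{N_b}$, which preserves the splitting. By uniform continuity, there is $r>0$ such that, whenever $d(\phi_Tb,b')\le r$,
\[
 F(\xi)=(A^s\xi^s,A^u\xi^u)+G(\xi)\qquad\text{for }|\xi|\le r,
\]
where $A^s,A^u$ are the diagonal blocks of $DF(0)$, and $\|A^s\|$, $\|(A^u)^{-1}\|$ and the Lipschitz constant of $G$ are at most $1/16$.

\smallskip
\noindent{\it The orbit.} Choose $b_k\in\Lambda$ with $d(b_k,y_k)\le\rho$, and extend $(b_k)$ to all $k\in\mathbb Z$ by the backward $\phi_T$-orbit of $b_0$ and the forward $\phi_T$-orbit of $b_n$. Then $d(\phi_Tb_k,b_{k+1})\le C\rho$. Let $\sigma_k,F_k,A_k,G_k$ be the maps attached to $(b_k,b_{k+1})$. On sequences $\xi_k\in N_{b_k}$ with $|\xi_k|\le r$, define
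\[
 (\mathcal T\xi)_k:=\Bigl(A^s_{k-1}\xi^s_{k-1}+G^s_{k-1}(\xi_{k-1}),\
 (A^u_k)^{-1}\bigl(\xi^u_{k+1}-G^u_k(\xi_k)\bigr)\Bigr).
\]
Then $|(\mathcal T0)_k|\le C\rho$ and
\begin{equation}\label{eq:contraction}
 |(\mathcal T\xi)_k-(\mathcal T\zeta)_k|\le\tfrac18\max_{|j-k|\le1}|\xi_j-\zeta_j| .
\end{equation}
For small $\rho$, the contraction $\mathcal T$ has a fixed point $\zeta$ with $|\zeta_k|\le C\rho$. The fixed point equation says that $\zeta_{k+1}=F_k(\zeta_k)$ for all $k$. By \eqref{eq:poincare}, the points $\Psi_{b_k}(0,\zeta_k)$ lie on one complete orbit in $\Sigma$, at time intervals $T+O(\rho)$. This orbit stays within $C\rho$ of $\Lambda$. By local maximality it lies in $\Lambda$ if $\rho$ is small.

\smallskip
\noindent{\it The estimate.} For $0\le k\le n$, write $\Pi y_k=\Psi_{b_k}(t_k,\xi_k)$ with $|t_k|+|\xi_k|\le C\rho$. We have $d(\phi_T\Pi y_k,\Pi y_{k+1})\le C(\varepsilon_k+\varepsilon_{k+1})$, so \eqref{eq:poincare} gives
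\begin{equation}\label{eq:errors}
 |\xi_{k+1}-F_k(\xi_k)|+|t_{k+1}-t_k-\sigma_k(\xi_k)|\le C(\varepsilon_k+\varepsilon_{k+1}).
\end{equation}
Thus $|\xi_k-(\mathcal T\xi)_k|\le C\beta_k$ for $0<k<n$. By \eqref{eq:contraction}, the numbers $\delta_k=|\xi_k-\zeta_k|$ satisfy
\[
 \delta_k\le\tfrac18\max_{|j-k|\le1}\delta_j+C\beta_k\qquad(0<k<n).
\]
Also $\delta_0,\delta_n\le C$, $\beta_0,\beta_n\ge1$ and $\beta_{k\pm1}\le2\beta_k$. Therefore $Q=\max_k\delta_k/\beta_k$ satisfies $Q\le Q/4+C$, and so $\delta_k\le C\beta_k$.

Take $z=\Psi_{b_0}(t_0,\zeta_0)$, $\tau_0=0$, and
\[
 \tau_{k+1}-\tau_k=T+t_{k+1}-t_k-\sigma_k(\zeta_k)=T+O(\rho).
\]
Then $\phi_{\tau_k}z=\Psi_{b_k}(t_k,\zeta_k)$ by \eqref{eq:poincare}. The bound on $\delta_k$ and \eqref{eq:errors} give \eqref{eq:shadow}.

Near an equilibrium $b\in\mathcal E$, use the chart $\exp_b$ on the whole tangent space $E^s_b\oplus E^u_b$, without $\Pi$ and without the variable $t$. The same estimate applies with $\zeta=0$, $z=b$ and $\tau_k=kT$.
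\end{proof}

From now on $\rho$ is fixed as in Lemma~\ref{lem:shadow}. For a Lipschitz function $f$ on $M$, let $I_f(y):=\int_0^Tf(\pi\phi_sy)\,\dd s$. This function is Lipschitz on compact sets, and $\sum_k\beta_k\le4+3\sum_k\varepsilon_k$. Summing \eqref{eq:shadow} over $k$ therefore gives
\begin{equation}\label{eq:sum}
 \sum_{k=0}^{n-1}I_f(y_k)\le\int_{\tau_0}^{\tau_n}f(\pi\phi_sz)\,\dd s
 +C_f\Bigl(1+\sum_{k=0}^n\varepsilon_k\Bigr).
\end{equation}

\subsection{Loops and orbit integrals}

\begin{lemma}\label{lem:loops}
There is $N$ with the following property. Let $n\ge1$, and suppose that $y_k=\phi_{kT}y_0$ satisfies $d(y_k,\At)\le\rho$ for $0\le k\le n$. Then there are indices
\[
 0=k_0\le l_0<k_1\le l_1<\dots<k_r=n,\qquad k_{i+1}=l_i+1,\quad r\le N,
\]
such that $d(y_{k_i},y_{l_i})\le\rho$ and $d(\phi_Ty_{k_i},y_{k_{i+1}})\le\rho$ for $i<r$.
\end{lemma}

\begin{proof}
Partition the closed $\rho$-neighborhood of $\At$ into $N$ pieces such that each piece and its image under $\phi_T$ have diameter at most $\rho$. Given $k_i<n$, let $l_i$ be the largest index below $n$ for which $y_{l_i}$ lies in the piece containing $y_{k_i}$. No piece is used twice, so the process reaches $n$ in at most $N$ steps.
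\end{proof}

\begin{lemma}\label{lem:birkhoff}
Let $f$ be Lipschitz on $M$, with $\int f\circ\pi\,\dd\mu\le0$ for every Mather measure $\mu$. Then $\int_0^tf(\pi\phi_sz)\,\dd s\le C_f$ for all $z\in\At$ and $t\ge0$.
\end{lemma}

\begin{proof}
Limits of time averages over long orbit segments in $\At$ are Mather measures. Hence
\begin{equation}\label{eq:average}
 \limsup_{t\to\infty}\ \max_{z\in\At}\ \frac1t\int_0^tf(\pi\phi_sz)\,\dd s\le0 .
\end{equation}
Let $y_k=\phi_{kT}z$, and suppose that $k<l$ and $d(y_k,y_l)\le\rho$. Repeat the block $y_k,\dots,y_{l-1}$ exactly $\ell$ times and append $y_k$. Lemma~\ref{lem:shadow} applies to this sequence, whose errors have sum at most $\ell$. By \eqref{eq:sum}, there are $z_\ell\in\At$ and a time $s_\ell$ between $\ell(l-k)T/2$ and $2\ell(l-k)T$ such that
\[
 \ell\sum_{j=k}^{l-1}I_f(y_j)\le\int_0^{s_\ell}f(\pi\phi_sz_\ell)\,\dd s+C_f(1+\ell).
\]
Divide by $\ell$, let $\ell\to\infty$ and use \eqref{eq:average}. This gives $\sum_{j=k}^{l-1}I_f(y_j)\le C_f$, uniformly in $z$, $k$ and $l$. By Lemma~\ref{lem:loops}, any orbit segment in $\At$ splits into at most $N$ such loops and at most $N+1$ pieces of duration at most $T$. The lemma follows.
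\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Hypothesis (H) is in force in this section, except in Subsection~\ref{subsec:lower}. Given points $y_0,\dots,y_n$, we call an index $k$ \emph{far} if $d(y_k,\At)>\rho$. A \emph{run} is a maximal interval of indices which are not far. The number of runs exceeds the number of far indices by at most one.

\subsection{Global integral estimates}

\begin{proposition}\label{prop:integral}
Let $f$ be as in Lemma~\ref{lem:birkhoff}. There is $C>0$ such that, for all small $\lambda\ge0$ and every $u_\lambda$-calibrated curve $\gamma_\lambda$,
\[
 \int_{-t}^0f(\gamma_\lambda(s))\,\dd s\le C(1+\lambda t)\qquad\text{for all }t\ge0 .
\]
\end{proposition}

\begin{proof}
Put $n=\lfloor t/T\rfloor$ and $y_k=Z_\lambda(-t+kT)$ for $0\le k\le n$. By \eqref{eq:gronwall},
\[
 \int_{-t}^0f(\gamma_\lambda)\,\dd s\le\sum_{k=0}^{n-1}I_f(y_k)+C(1+\lambda t).
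\]
By Lemma~\ref{lem:count} and \eqref{eq:q}, there are at most $C(1+\lambda t)$ far indices, and each contributes at most $C$ to the sum. By \eqref{eq:ode} and \eqref{eq:gronwall}, for small $\lambda$ Lemma~\ref{lem:shadow} applies to each run, with $\varepsilon_k\le C\lambda$. So by \eqref{eq:sum} and Lemma~\ref{lem:birkhoff}, a run with $j$ indices contributes at most $C(1+\lambda j)$. There are at most $C(1+\lambda t)$ runs, and together they contain at most $n+1$ indices. Adding the contributions proves the claim.
\end{proof}

\subsection{Short curves approximating the Peierls barrier}

\begin{lemma}\label{lem:short}
There is $C>0$ with the following property. If $x,y\in M$ satisfy $h(y,x)=u_0(x)-u_0(y)$, then for every integer $R\ge1$ there is a curve from $y$ to $x$ with duration at most $CR$ and defect at most $C2^{-R}$.
\end{lemma}

\begin{proof}
By the definition of $h$, there are minimizers $\gamma:[0,t]\to M$ from $y$ to $x$ with $t$ arbitrarily large and $\D(\gamma)\le2^{-R}$. The lift $Z$ of such a curve is an orbit of $X_H$ in $\mathcal K$. By \eqref{eq:q}, $\int_0^tq(Z)\,\dd s\le C$, so $\min q(Z)\le C/t$. Hence $Z$ comes arbitrarily close to $\At$ as $t\to\infty$. Since the energy is conserved, we can fix $\gamma$ so that also $|H(Z)-c|\le2^{-R}$.

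Consider the points $Z(kT)$ with $0\le kT\le t$. By Lemma~\ref{lem:count}, they have at most $J$ far indices and at most $J+1$ runs, where $J$ does not depend on $x$, $y$ or $R$. Take a run and relabel its points as $y_0,\dots,y_n$. If $n\le4R$, we leave it unchanged.

If $n>4R$, apply Lemma~\ref{lem:loops} to the middle part $y_{2R},\dots,y_{n-2R}$. It provides indices $2R=k_0<\dots<k_r=n-2R$ with $r\le N$. The sequence
\[
 y_0,\dots,y_{2R-1},\ y_{k_0},\dots,y_{k_r},\ y_{n-2R+1},\dots,y_n
\]
satisfies the assumptions of Lemma~\ref{lem:shadow}. Index it by $0\le j\le n'$, where $n'=4R+r$. Its errors satisfy $\varepsilon_j\le2^{-R}$ for $j\le2R$ and for $j>n'-2R$, and $\varepsilon_j\le2$ for all $j$. Therefore $\beta_R+\beta_{n'-R}\le C2^{-R}$. The terms in positions $R$ and $n'-R$ are $y_R$ and $y_{n-R}$. So there is an orbit segment in $\At$, of duration at most $2T(2R+N)$, which starts within $C2^{-R}$ of $y_R$ and ends within $C2^{-R}$ of $y_{n-R}$.

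Replace the part of $\gamma$ between the times of $y_R$ and $y_{n-R}$ by the projection of this segment, joined to $\gamma$ at both ends by unit speed geodesics. The segment has defect zero. The geodesics have duration and defect at most $C2^{-R}$.

We do this for every run with $n>4R$. The parts of $\gamma$ that remain have total defect at most $\D(\gamma)$ and total duration at most $T\bigl(J+(J+1)(4R+1)\bigr)$. At most $J+1$ replacements are made, so the new curve has the required properties.
\end{proof}

\subsection{Lower bounds without hyperbolicity}\label{subsec:lower}
In this subsection $H$ is an arbitrary $C^2$ Tonelli Hamiltonian.

\begin{lemma}\label{lem:momentum}
Let $z=(x,p)\in\At$, and let $\gamma_\lambda$ be a $u_\lambda$-calibrated curve ending at $x$, with $0<\lambda\le1$. Then $d(Z_\lambda(0),z)\le C\sqrt{\osc v_\lambda}$.
\end{lemma}

\begin{proof}
Write $Z_\lambda(0)=(x,p_\lambda)$. We work in a chart around $x$ and fix a small $\theta>0$. For small $\xi$, add $(1+s/\theta)\xi$ to $\gamma_\lambda$ on $[-\theta,0]$. Since $L$ is $C^2$, the first variation formula for the discounted action $\int e^{\lambda s}(L+c)\,\dd s$ gives
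\[
 u_\lambda(x+\xi)\le u_\lambda(x)+p_\lambda\cdot\xi+C|\xi|^2 .
\]
Next add $(1-s/\theta)\xi$ to the $u_0$-calibrated curve $s\mapsto\pi\phi_sz$ on $[0,\theta]$. Applying \eqref{eq:dom} for $u_0$ to the new curve gives
\[
 u_0(x+\xi)\ge u_0(x)+p\cdot\xi-C|\xi|^2 .
\]
Subtracting, we find $-\osc v_\lambda\le(p_\lambda-p)\cdot\xi+2C|\xi|^2$. As $p_\lambda-p$ is bounded, we may take $\xi=-\kappa(p_\lambda-p)$ with a small fixed $\kappa>0$. This yields $\frac\kappa2|p_\lambda-p|^2\le\osc v_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Along $\gamma_\lambda$, \eqref{eq:basic} is an equality and $\D\ge0$. Along $\gamma_0$ we have $\D=0$. So for every $t>0$,
\begin{equation}\label{eq:osc}
 \osc v_\lambda\ge-\lambda\int_{-t}^0u_\lambda(\gamma_\lambda)\,\dd s,\qquad
 \osc v_\lambda\ge\lambda\int_{-t}^0u_\lambda(\gamma_0)\,\dd s .
\end{equation}

(a) The zero function does not solve \eqref{e0}, so $u_0(x)\ne0$ for some $x$. Take $\gamma_\lambda$ and $\gamma_0$ ending at $x$. Their speeds are bounded and $u_\lambda\to u_0$ uniformly. Hence there is $t>0$ such that, for small $\lambda$, the function $u_\lambda$ differs from $u_0(x)$ by at most $|u_0(x)|/2$ along both curves on $[-t,0]$. One of the inequalities in \eqref{eq:osc} then gives $\osc v_\lambda\ge\lambda t|u_0(x)|/2$.

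(b) Write $m=m(\mu)$ and $\chi=\chi(\mu)$. We may assume that the lower limit in \eqref{eq:constant} is finite, and we let $\lambda\to0$ along a sequence which realizes it. Then $\osc v_\lambda\le C\lambda|\log\lambda|$.

Fix $\eta>0$. Choose $S>0$ such that $a:=\log^+\|D\phi_{-S}\|$ satisfies $\int a\,\dd\mu\le(\chi+\eta)S$. We apply Birkhoff's theorem to the map $\phi_{-S}$ and to the ergodic flow. It gives a point $z\in\At$ such that, with $z_k=\phi_{-kS}z$,
\[
 \lim_{k\to\infty}\frac1k\sum_{j<k}a(z_j)\le(\chi+\eta)S,\qquad
 \lim_{t\to\infty}\frac1t\int_{-t}^0u_0(\pi\phi_sz)\,\dd s=m .
\]
Since $\phi_{-S}$ is $C^1$, there is $r>0$ such that
\[
 d(\phi_{-S}y,\phi_{-S}y')\le e^{a(y)+\eta S}d(y,y')
 \qquad\text{for }y\in\At,\ d(y,y')\le r .
\]
Let $\gamma_\lambda$ end at $\pi z$, and put $d_k=d(Z_\lambda(-kS),z_k)$. Lemma~\ref{lem:momentum} gives $d_0\le C\sqrt{\lambda|\log\lambda|}$. By \eqref{eq:gronwall}, $d_{k+1}\le e^{a(z_k)+\eta S}d_k+C\lambda$ whenever $d_k\le r$. The factors $e^{a(z_k)+\eta S}$ are at least $1$. So, as long as $d_0,\dots,d_{k-1}\le r$,
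\[
 d_k\le(d_0+Ck\lambda)\exp\sum_{j<k}\bigl(a(z_j)+\eta S\bigr)
 \le C(d_0+k\lambda)e^{(\chi+3\eta)kS}.
\]
Set $t_\lambda=|\log\lambda|/(2\chi+8\eta)$. For $kS\le t_\lambda$, the right-hand side is at most $C|\log\lambda|\,\lambda^{\eta/(2\chi+8\eta)}$, which tends to zero. By induction, for small $\lambda$ the bound holds for all such $k$. Using \eqref{eq:gronwall} between the times $-kS$, we obtain
\[
 \sup_{-t_\lambda\le s\le0}d(Z_\lambda(s),\phi_sz)\longrightarrow0 .
\]
Since $u_\lambda\to u_0$ uniformly, it follows that $\int_{-t_\lambda}^0u_\lambda(\gamma_\lambda)\,\dd s=(m+o(1))t_\lambda$. The first inequality in \eqref{eq:osc} now gives
\[
 \osc v_\lambda\ge\frac{|m|-o(1)}{2\chi+8\eta}\,\lambda|\log\lambda| .
\]
Letting $\eta\to0$ proves \eqref{eq:constant}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For a bounded function $f$ on $(-\infty,0]$, Fubini's theorem gives
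\begin{equation}\label{eq:abel}
 \int_{-\infty}^0e^{\lambda s}f(s)\,\dd s
 =\lambda\int_0^\infty e^{-\lambda t}\int_{-t}^0f(s)\,\dd s\,\dd t .
\end{equation}
Since $m(\mu)\le0$ for all $\mu$, Proposition~\ref{prop:integral} applies to $u_0$. By \eqref{eq:abel}, $\int_{-\infty}^0e^{\lambda s}u_0(\gamma_\lambda)\,\dd s\le C$. The left inequality in \eqref{eq:two} then gives $v_\lambda\ge-C\lambda$.

For the upper bound, fix $x$ and let $\mu$ attain the minimum in \eqref{eq:DFIZ}. We have $h(y,x)\ge u_0(x)-u_0(y)$ for all $y$, so
\[
 u_0(x)=\int h(\pi z,x)\,\dd\mu(z)\ge u_0(x)-m(\mu)\ge u_0(x).
\]
Hence $m(\mu)=0$ and, by continuity, $h(y,x)=u_0(x)-u_0(y)$ for all $y\in\pi(\supp\mu)$. By \eqref{eq:mean}, $\int v_\lambda\circ\pi\,\dd\mu\le0$, so we can choose such a point $y$ with $v_\lambda(y)\le0$. Apply \eqref{eq:basic} to the curve from $y$ to $x$ given by Lemma~\ref{lem:short}. We get
\[
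 v_\lambda(x)\le C2^{-R}+C\lambda R,
\]
where $C$ does not depend on $x$, $y$ or $R$. The choice $R=\lceil\log_2(1/\lambda)\rceil$ completes the proof of \eqref{eq:main}.

It remains to treat the three cases. If $H(\cdot,0)\equiv c$, then $0$ solves \eqref{el}, so $u_\lambda\equiv u_0\equiv0$ and all the $m(\mu)$ vanish. Thus the conditions on $H$ in (i)--(iii) are exclusive and exhaustive.

In case (ii), Proposition~\ref{prop:integral} applies also to $f=-u_0$ and the curve $\gamma_0$, and gives $-\int_{-t}^0u_0(\gamma_0)\,\dd s\le C$. By \eqref{eq:abel} and the right inequality in \eqref{eq:two}, $v_\lambda\le C\lambda$. Since $\osc v_\lambda\le2\|v_\lambda\|_\infty$, the matching lower bound is Theorem~\ref{thm:lower}(a).

In case (iii), some ergodic component of $\mu$ is a Mather measure with $m<0$. The conclusion follows from \eqref{eq:main} and Theorem~\ref{thm:lower}(b). \qed

\section{Necessity of local maximality}\label{sec:slow}

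Let $\psi_t$ be the flow of $Y$. A \emph{$\delta$-pseudo-orbit} is a curve made of orbit segments of duration at least $1$, separated by jumps of size at most $\delta$. The set $K$ is \emph{chain transitive} if, for every $\delta>0$, any two of its points are joined by a $\delta$-pseudo-orbit in $K$. A \emph{time change} is an increasing homeomorphism $\tau$ of $\R$ fixing $0$ such that $\tau$ and $\tau^{-1}$ are $2$-Lipschitz. We use two classical properties of a hyperbolic set $K$ of a flow; see \cite[Chapter~5]{FH}.

\begin{enumerate}[label=(S\arabic*)]
\item \emph{Shadowing and closing.} For every $\varepsilon>0$ there is $\delta>0$ as follows. If $\zeta$ is a $\delta$-pseudo-orbit defined on $\R$ and contained in the $\delta$-neighborhood of $K$, then there are a point $x$ and a time change $\tau$ with $d(\zeta(t),\psi_{\tau(t)}x)\le\varepsilon$ for all $t$. If $\zeta$ is periodic, $x$ can be taken periodic.
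\item \emph{Expansivity.} There is $\varepsilon_0>0$ as follows. If $x\in K$ and $d(\psi_ty,\psi_{\tau(t)}x)\le\varepsilon_0$ for all $t$ and some time change $\tau$, then $y$ lies on the orbit of $x$.
\end{enumerate}

\subsection{Ma\~n\'e Hamiltonians}
We use Ma\~n\'e's embedding of a vector field into a Lagrangian system \cite{Mane}, with a potential and an exact term added. For $g,W\in C^\infty(M)$, let
\begin{equation}\label{eq:mane}
\begin{aligned}
 H(x,p)&=\tfrac12|p-Dg(x)|^2+\langle p-Dg(x),Y(x)\rangle-W(x),\\
 L(x,v)&=\tfrac12|v-Y(x)|^2+\langle Dg(x),v\rangle+W(x).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:lift}
Let $K$ be a hyperbolic set of $Y$. Suppose that $W\ge0$, $W^{-1}(0)=K$ and $D^2W=0$ on $K$. Put $\widetilde K=\{(x,Dg(x)):x\in K\}$. Then $c(H)=0$ and $\At\subset\widetilde K$. Moreover, $\widetilde K$ is a hyperbolic set in $H^{-1}(0)$, and the flow on it projects to $\psi_t$.
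\end{lemma}

\begin{proof}
Since $H(x,Dg)=-W\le0$, we have $c\le0$. The action of the orbit segments of $Y$ in $K$ is bounded, so \eqref{eq:dom} for $u_0$ forces $c\ge0$. Thus $g$ is a critical subsolution which is strict outside $K$, and $\At\subset\widetilde K$.

Translation by $Dg$ in the fibers is symplectic, so for the remaining claims we may take $g=0$. Hamilton's equations show that $K\times\{0\}$ is invariant and carries the flow $\psi_t$. Along it, tangent vectors are pairs $(\xi,\eta)\in T_xM\oplus T_x^*M$, and the energy level has tangent space $\{\langle\eta,Y\rangle=0\}$. Because $D^2W=0$ on $K$, the linearized flow is
\begin{equation}\label{eq:linear}
 \eta(t)=\eta(0)\circ D\psi_{-t},\qquad
 \xi(t)=D\psi_t\,\xi(0)+\int_0^tD\psi_{t-s}\,\eta(s)^\sharp\,\dd s,
\end{equation}
where $\eta^\sharp$ is the vector dual to $\eta$.

Let $E^s\oplus\R Y\oplus E^u$ be the splitting over $K$. Let $P^s$ and $P^{cu}$ be the associated projections onto $E^s$ and $\R Y\oplus E^u$. Let $Q^s$ and $Q^u$ be the annihilators of $E^s\oplus\R Y$ and of $E^u\oplus\R Y$. The annihilator of $Y$ is $Q^s\oplus Q^u$. Covectors in $Q^s$ decay exponentially in forward time, and those in $Q^u$ in backward time. For $\eta=\eta(0)\in Q^s$, put
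\[
 \Xi(\eta):=-\int_0^\infty D\psi_{-s}P^{cu}\eta(s)^\sharp\,\dd s .
\]
The integral converges uniformly, since $D\psi_{-s}P^{cu}$ is bounded for $s\ge0$. The solution of \eqref{eq:linear} starting at $(\xi^s+\Xi(\eta),\eta)$, with $\xi^s\in E^s$, satisfies
\[
 \xi(t)=D\psi_t\,\xi^s+\int_0^tD\psi_{t-s}P^s\eta(s)^\sharp\,\dd s+\Xi(\eta(t)).
\]
So these initial vectors form a continuous invariant bundle $\widetilde E^s$, which is uniformly exponentially contracted. Reversing time gives a bundle $\widetilde E^u$ built from $E^u$ and $Q^u$. The sum $\widetilde E^s+\R(Y,0)+\widetilde E^u$ contains $T_xM\oplus\{0\}$ and projects onto $Q^s\oplus Q^u$. It is therefore the whole tangent space of the energy level, and it is direct by a dimension count.
\end{proof}

\subsection{Arbitrarily slow convergence}

\begin{lemma}\label{lem:periodic}
Let $K$ be a chain transitive hyperbolic set which is not locally maximal. Then there are periodic orbits $P_n\not\subset K$ which converge to $K$ in the Hausdorff distance.
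\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,\varepsilon_0]$, and take $\delta\le\varepsilon$ as in (S1). There is $y\notin K$ whose whole orbit lies in the $\delta/2$-neighborhood of $K$. Let $\ell\ge1$. By chain transitivity, we can complete the segment $(\psi_ty)_{|t|\le\ell}$ to a periodic $\delta$-pseudo-orbit by a piece in $K$ that passes within $\varepsilon$ of every point of $K$. Then (S1) gives a periodic point $x_\ell$ and a time change $\tau_\ell$, and the orbit of $x_\ell$ is at Hausdorff distance at most $2\varepsilon$ from $K$.

Suppose that $x_\ell\in K$ for all $\ell$. A subsequence of $(x_\ell,\tau_\ell)$ converges locally uniformly to some $(x,\tau)$ with $x\in K$ and $d(\psi_ty,\psi_{\tau(t)}x)\le\varepsilon$ for all $t$. By (S2), $y\in K$, which is false. So some $x_\ell$ lies outside $K$. Letting $\varepsilon\to0$ gives the orbits $P_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
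(a) Let $H$ realize $K$, and let $Z$ be a complete orbit of energy $c$ in the $\delta$-neighborhood of $\At$. Choose $b_k\in\At$ with $d(b_k,Z(k))\le\delta$ for $k\in\mathbb Z$. The unit time segments starting at the points $\pi b_k$ form a $C\delta$-pseudo-orbit in $K$. For small $\delta$, it is shadowed by an orbit of $Y$, which lies in $K$ by local maximality. The map $\pi:\At\to K$ is a homeomorphism conjugating the flows. So the lift of this orbit to $\At$ stays close to $Z$ after a time change, at a distance that tends to zero with $\delta$. By (S2), applied to the hyperbolic set $\At$ in its energy level, $Z$ lies in $\At$ if $\delta$ is small. Thus (H) holds.

\smallskip
(b) Choose a smooth $g\ge0$ with $g^{-1}(0)=K$. Let $P_n$ be as in Lemma~\ref{lem:periodic}, and let $\nu_n$ be the invariant probability measure on $P_n$. Since $P_n\not\subset K$,
\[
 g_n:=\int g\,\dd\nu_n>0 .
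\]
Choose a strictly decreasing sequence $\lambda_n\to0$ such that $\omega\le g_n/2$ on $(0,\lambda_n]$. Let $t_n\ge n$ be a multiple of the period of $P_n$, and put
\[
 \alpha_n:=\min\Bigl\{\frac{\lambda_{n+1}g_n}2,\ \frac1{nt_n}\Bigr\}.
\]

We now construct $W$. Take smooth functions $0\le\theta_j\le1$, $j\ge1$, compactly supported in $M\setminus K$, such that the sets $\{\theta_j>0\}$ cover $M\setminus K$. Since $P_n\to K$, the support of $\theta_j$ meets only finitely many $P_n$. So we can choose $a_j>0$ such that $a_j\|\theta_j\|_{C^j}\le2^{-j}$, and $a_j\le2^{-j}\alpha_n$ whenever $P_n$ meets $\supp\theta_j$. Then $W=\sum_ja_j\theta_j$ is smooth, is positive outside $K$, vanishes on $K$ with all its derivatives, and satisfies
\[
 W\le\alpha_n\qquad\text{on }P_n .
\]

Let $H$ be given by \eqref{eq:mane}. For $x\in K$, choose $x_n\in P_n$ with $x_n\to x$. Following $P_n$ for the time $t_n$ gives $h_{t_n}(x_n,x_n)\le t_n\alpha_n\le1/n$. The functions $h_t$ are equi-Lipschitz, so $h(x,x)\le0$, and $x\in\A$. Together with Lemma~\ref{lem:lift}, this shows that $H$ realizes $K$.

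The function $g$ is a critical subsolution which vanishes on $\A$. By the maximality property of $u_0$, we have $u_0\ge g\ge0$. In particular, $m(\mu)=0$ for all Mather measures. On the other hand, \eqref{eq:dom} applied to one turn of $P_n$ gives
\[
 \lambda\int u_\lambda\,\dd\nu_n\le\int W\,\dd\nu_n\le\alpha_n .
\]
Hence, for $\lambda\in[\lambda_{n+1},\lambda_n]$,
\[
 \max_M\,(u_0-u_\lambda)\ge\int(g-u_\lambda)\,\dd\nu_n
 \ge g_n-\frac{\alpha_n}{\lambda_{n+1}}\ge\frac{g_n}2\ge\omega(\lambda).
\]
These intervals cover $(0,\lambda_1]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homoclinic}]
Suspending a horseshoe inside an embedded copy of $S^1\times D^{\dim M-1}$, we obtain a smooth vector field on $M$ with a hyperbolic periodic orbit and a transverse homoclinic orbit. Their union $K$ is a chain transitive hyperbolic set. By the Birkhoff--Smale theorem, every neighborhood of $K$ contains other periodic orbits, so $K$ is not locally maximal; see \cite{FH}. Theorem~\ref{thm:slow}(b) applies.
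\end{proof}

\section{Sharpness of the constant: an Anosov model}\label{sec:anosov}

Let $A\in SL(2,\mathbb Z)$ have eigenvalues $e^{\pm\chi}$ with $\chi>0$. Let $M$ be the quotient of $\T^2\times\R$ by $(x,s+1)\sim(Ax,s)$, and let $Y=\partial_s$. The flow $\psi_t$ is a transitive Anosov flow. We take $W=0$ and any $g\in C^\infty(M)$ in \eqref{eq:mane}, and put
\[
 \Delta:=\max_\nu\int g\,\dd\nu-\min_\nu\int g\,\dd\nu,
\]
where $\nu$ ranges over the invariant probability measures of $\psi_t$.

\begin{proposition}\label{prop:anosov}
This Hamiltonian satisfies {\rm(H)}, and
\[
 \lim_{\lambda\to0^+}\frac{\|u_\lambda-u_0\|_\infty}{\lambda|\log\lambda|}
 =\lim_{\lambda\to0^+}\frac{\osc(u_\lambda-u_0)}{\lambda|\log\lambda|}
 =\frac{\Delta}{2\chi}
 =\max_{\mu\text{ ergodic}}\frac{|m(\mu)|}{2\chi(\mu)} .
\]
\end{proposition}

\begin{proof}
Periodic orbits of $Y$ are dense and have zero action, so $\A=M$. By Lemma~\ref{lem:lift} and Theorem~\ref{thm:slow}(a), hypothesis (H) holds. Every critical subsolution has differential $Dg$ on $\A=M$, and therefore
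\[
 u_0=g-\max_\nu\int g\,\dd\nu .
\]
The least value of $m(\mu)$ is $-\Delta$, and it is attained at an ergodic measure. By \eqref{eq:linear}, on $\At$ we have
\[
 C^{-1}e^{\chi t}\le\|D\phi_{-t}\|\le C(1+t)e^{\chi t}\qquad(t\ge0),
\]
so $\chi(\mu)=\chi$ for all ergodic $\mu$. Since $v_\lambda\ge-C\lambda$ and $\min v_\lambda\le0$ by \eqref{eq:mean}, the quantities $\|v_\lambda\|_\infty$, $\osc v_\lambda$ and $\max v_\lambda$ differ by $O(\lambda)$. In view of Theorem~\ref{thm:lower}(b), it suffices to prove
\begin{equation}\label{eq:goal}
 \max v_\lambda\le\frac{\Delta+o(1)}{2\chi}\,\lambda|\log\lambda| .
\end{equation}

The eigenlines of $A$ have irrational slopes. So we can fix $\ell$ such that, in each torus fiber of $M$, every stable segment of length $\ell$ meets every unstable segment of length $\ell$. Averaging over a measure with $m(\mu)=0$, we find a point $y$, depending on $\lambda$, with
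\[
 \int_{-\infty}^0e^{\lambda s}u_0(\psi_sy)\,\dd s\ge0 .
\]
If $y'$ lies on an unstable segment of length $\ell$ through $y$, then $d(\psi_sy',\psi_sy)\le Ce^{\chi s}$ for $s\le0$. The orbit of $y'$ is $u_0$-calibrated, so \eqref{eq:two} gives $v_\lambda(y')\le C\lambda$.

Now fix $x\in M$. Choose $t$ with $0\le t-|\log\lambda|/(2\chi)\le1$ such that $\psi_{-t}x$ is in the fiber of $y$. Choose $y'$ as above on a stable segment of length $\ell$ through $\psi_{-t}x$. Then
\[
 d(\psi_ty',x)\le Ce^{-\chi t}\le C\sqrt\lambda .
\]
Let $\gamma:[0,t]\to M$ follow the orbit of $y'$ on $[0,t-1]$, and on $[t-1,t]$ interpolate linearly so that it ends at $x$. On the last interval $|\dot\gamma-Y(\gamma)|\le C\sqrt\lambda$. Since $u_0-g$ is constant,
\[
 \D(\gamma)=\frac12\int_0^t|\dot\gamma-Y(\gamma)|^2\,\dd s\le C\lambda .
\]
We apply \eqref{eq:average} to $f=-u_0-\Delta$ and use the uniform convergence of $u_\lambda$. This gives $-\int_0^tu_\lambda(\gamma)\,\dd s\le(\Delta+o(1))t$, uniformly in $x$. By \eqref{eq:basic},
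\[
 v_\lambda(x)\le C\lambda+(\Delta+o(1))\lambda t,
\]
which proves \eqref{eq:goal}.
\end{proof}

\end{document}
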